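\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{C-K-R Padding and Optimal Tree Embeddings\\ in $o(m\log n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a weighted graph with $n$ vertices and $m$ edges, we sample the partition of Calinescu, Karloff, and Rabani exactly in $O(m\log n)$ expected time, and a partition with the same padding guarantee, up to constants, in $O(m\log\log\log n)$ expected time. We also sample a probabilistic embedding into ultrametrics with the optimal distortion $O(\log n)$ in $O(m\log n/\log\log n)$ expected time, improving on the previous bound of $O(m\log n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

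Many algorithms on metric spaces begin by cutting the space at random into pieces of small diameter. A random partition is \emph{$\Delta$-bounded} if its blocks always have diameter at most $\Delta$. Its quality is measured by its \emph{padding}, the probability that a given small ball lies inside one block. The standard example is the \emph{CKR partition} of Calinescu, Karloff and Rabani~\cite{CKR}, defined by Algorithm~\ref{alg:ckr}.

\begin{algorithm}[ht]
\caption{The CKR partition of $(X,\rho)$ at scale $\Delta$}\label{alg:ckr}
\begin{algorithmic}
\STATE Choose a uniformly random ordering $\pi(1),\dots,\pi(n)$ of $X$
\STATE Choose $R$ uniformly in $[\Delta/4,\Delta/2]$
\STATE Put each $v\in X$ in block number $\min\{i:\ \rho(\pi(i),v)\le R\}$
\end{algorithmic}
\end{algorithm}

The padding of this partition depends only on the local growth of the space~\cite{FRT,MN}. Writing $P(x)$ for the block of $x$, and $B(x,t)$ for the closed ball,
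\begin{equation}\label{eq:ckr}
\Pr[B(x,t)\subseteq P(x)]\ \ge\ \left(\frac{|B(x,\Delta/8)|}{|B(x,\Delta)|}\right)^{16t/\Delta}\qquad (t\le\Delta/8).
\end{equation}
The optimal bounds for tree embeddings~\cite{FRT} and for Ramsey partitions~\cite{MN} both follow from~\eqref{eq:ckr}.

From now on $G=(X,E,\omega)$ is a connected undirected graph with $n$ vertices, $m$ edges and positive weights, and $\rho$ is its shortest-path metric. Mendel and Schwob~\cite{MS} showed how to sample a CKR partition of $G$ in $O(m\log n+n\log^2n)$ expected time. Their method is closely related to Cohen's least-element lists~\cite{Cohen}. Blelloch, Gu and Sun~\cite{BGS} computed approximate lists in $O(m\log n)$ time. We first remove the second term without changing the distribution.

\begin{theorem}\label{thm:exact}
Given $G$ and $\Delta>0$, a $\Delta$-bounded CKR partition of $(X,\rho)$ can be sampled in $O(m\log n)$ expected time.
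\end{theorem}

There is an obstacle to removing the last logarithm. In Proposition~\ref{prop:hard} we show that one exact sample solves $\Omega(\log n)$ unrelated single-source shortest-path problems. The obstacle disappears if we ask only for the padding inequality.

\begin{theorem}\label{thm:padded}
There is an absolute constant $C$ such that, given $G$ and $\Delta>0$, one can sample in $O(m\log\log\log n)$ expected time a $\Delta$-bounded partition $P$ satisfying
\[
\Pr[B(x,t)\subseteq P(x)]\ \ge\ \left(\frac{|B(x,\Delta/C)|}{|B(x,\Delta)|}\right)^{Ct/\Delta}
\]
for every $x\in X$ and $0\le t\le\Delta/C$.
\end{theorem}

We know of no earlier sampler with this guarantee that runs in $o(m\log n)$ time on sparse graphs.

\subsubsection*{Probabilistic embedding into ultrametrics.}
A metric $\nu$ is an ultrametric if $\nu(x,z)\le\max\{\nu(x,y),\nu(y,z)\}$ always holds. It is stored as a rooted tree with leaf set $X$, in which $\nu(x,y)$ is the label of the least common ancestor of $x$ and $y$. A random ultrametric $\nu$ is a probabilistic embedding of distortion $\alpha$ if $\nu\ge\rho$ surely and $\E\,\nu(x,y)\le\alpha\rho(x,y)$ for all $x,y$. Fakcharoenphol, Rao and Talwar~\cite{FRT} achieved $\alpha=O(\log n)$, which is optimal~\cite{Bartal}.

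Mendel and Schwob sampled such an embedding in $O(m\log^3n)$ time, and Blelloch, Gu and Sun~\cite{BGS} reduced this to $O(m\log n)$. Kyng, Probst Gutenberg and Rieder~\cite{KPR} matched that bound, for polynomially bounded weights, using the random shifts of Miller, Peng and Xu~\cite{MPX}. See~\cite{DP} for a recent dynamic version. When $m\ge n^{1+\Omega(1)}$, passing to a spanner~\cite{BS} gives linear time, but on sparse graphs $O(m\log n)$ has remained the best bound. It is the cost of reading the graph once in each of $\log n$ scales, and we show that this can be avoided.

\begin{theorem}\label{thm:tree}
Given $G$, a probabilistic embedding of $(X,\rho)$ into ultrametrics with distortion $O(\log n)$ can be sampled in $O(m\log n/\log\log n)$ expected time. The bound does not depend on the spread of the weights.
\end{theorem}

The distributions in Theorems~\ref{thm:padded} and~\ref{thm:tree} have the stated guarantees of the CKR and FRT distributions, but are different from them. We do not reach linear time in either theorem, and whether this is possible remains open. Proposition~\ref{prop:hard} is a reduction, and not an unconditional lower bound.

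\subsection*{Outline of the paper.}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:exact} proves Theorem~\ref{thm:exact} and the accompanying reduction, and Section~\ref{sec:padded} proves Theorem~\ref{thm:padded}. Section~\ref{sec:hier} shows how to sample partitions at many consecutive scales on one small auxiliary graph. Theorem~\ref{thm:tree} is deduced in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{MS}, we use a unit-cost RAM with real arithmetic and truncation. We also charge unit time for logarithms, exponentials and uniform random numbers. The binary exponent of each weight is assumed to fit in an integer word. All word-level shortest-path routines are applied to integers of $O(\log n)$ bits. We assume that $n$ exceeds a suitable constant, ignore ties that have probability zero, and put
\[
L=\lceil\log_2n\rceil,\qquad r=2^L,\qquad \Lambda=3\ln n .
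\]

We use two facts about an undirected graph with at most $n$ vertices, integer lengths in $[0,n^{O(1)}]$, and distance $d$.

\medskip\noindent\textbf{(S1)} Single-source shortest paths take linear time, by Thorup's algorithm~\cite{Thorup} (contract the edges of length zero first). By adding a source, we can therefore compute $\max_v(b_v-d(x,v))$ and a maximizer, for all $x$, given integer \emph{head starts} $b_v\in[0,n^{O(1)}]$. For real head starts, multiply lengths and integer parts by $n+1$ and replace fractional parts by their ranks. In our uses the distinct head starts are independent and have bounded unimodal densities. Their fractional parts then have bounded densities, so bucket sort ranks them in expected linear time.

\medskip\noindent\textbf{(S2)} Suppose every length is zero or a power of two. Then Dijkstra's algorithm, started from a sorted list of integer keys, takes $O(1)$ amortized time per initial key and per scanned edge, even if it declines to scan some vertices. Indeed, following~\cite{OMSW}, keep one FIFO queue of tentative keys for each length. Each queue is automatically sorted. The $O(\log n)$ heads of the queues are stored in an atomic heap~\cite{FW}, which holds $O(\log^2n)$ keys with constant amortized time per operation, after a single $O(n)$-time preprocessing.

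\medskip
A \emph{shift} is an exponential random variable of mean one, conditioned to be at most $\Lambda$. The following lemma is essentially from~\cite{MPX,EN}.

\begin{lemma}\label{lem:shift}
Let $Z_1,\dots,Z_N$ be independent shifts, $N\le n$, and let $t_1,\dots,t_N\in\mathbb R$. Let $I_\tau$ be the number of values $Z_i-t_i$ that are within $\tau$ of the largest one. Then
\[
\Pr[I_\tau>1]\le2\tau,\qquad \E I_\tau^2\le4e^{2\tau},\qquad \E\max_iZ_i=\ln N+O(1).
\]
\end{lemma}
\begin{proof}
First take unconditioned exponentials. Fix which $k$ indices have the largest values, and fix all the other values. By memorylessness, each of the top $k$ independently exceeds the $(k+1)$-st value by more than $\tau$ with probability at least $e^{-\tau}$. Hence $\Pr[I_\tau>k]\le(1-e^{-\tau})^k$. Also $\E\max_i Z_i=\sum_{i\le N}1/i$. The conditioning event has probability at least $1-n^{-2}$, so it at most doubles these probabilities, and it changes the last expectation by $o(1)$. Finally, $\E I_\tau^2=\sum_{k\ge0}(2k+1)\Pr[I_\tau>k]$.
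\end{proof}

\section{Fast CKR partitions}\label{sec:exact}

The algorithms of~\cite{Cohen,MS} insert the centers $\pi(1),\pi(2),\dots$ and discover the Voronoi cell of each new center by a pruned search. Thorup's algorithm does not support such pruning. We instead \emph{delete} the centers in reverse order. The region to be recomputed is then known in advance, and any shortest-path algorithm can be run on it.

Put $\eta=\Delta/n^4$. Give each edge the positive integer length $\ell(e)=\lceil n^5\min\{\omega(e),\Delta\}/\Delta\rceil$, let $d$ be the resulting distance, and set $\tilde\rho=d\Delta/n^5$. For $R<\Delta$,
\begin{equation}\label{eq:round}
\tilde\rho(x,y)\le R\ \Longrightarrow\ \rho(x,y)\le R\ \Longrightarrow\ \tilde\rho(x,y)\le R+\eta .
\end{equation}

\begin{algorithm}[ht]
\caption{Reverse-CKR}\label{alg:rev}
\begin{algorithmic}[1]
\STATE Sample $\pi$ and $R$, and set $\delta(\pi(j)):=j$ for all $j$
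\FOR{$i:=n$ down to $1$}
\STATE $V_i:=\{v:\ \delta(v)\equiv i \pmod{n+1}\}$
\STATE Set $P(v):=i$ for every $v\in V_i$ with $\tilde\rho(\pi(i),v)\le R+\eta$
\IF{$i>1$}
\STATE Form $G[V_i]$ with lengths $(n+1)\ell$, and add a new vertex $s$
\STATE For each edge $uv$ with $u\notin V_i$, $v\in V_i$, add an edge $sv$ of length $\delta(u)+(n+1)\ell(uv)$
\STATE Replace $\delta$ on $V_i$ by the distance from $s$, using (S1)
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:inv}
At the start of iteration $i$ of Algorithm~\ref{alg:rev}, every vertex satisfies
$\delta(v)=\min_{j\le i}\bigl((n+1)d(\pi(j),v)+j\bigr)$.
\end{lemma}
\begin{proof}
This holds for $i=n$ because lengths are positive. Deleting center $i$ changes the minimum only on $V_i$. The remaining centers are outside $V_i$, so an optimal path from them to $v\in V_i$ has a last vertex $u\notin V_i$. The value $\delta(u)$ is already correct, and the rest of the path appears in the auxiliary graph. Conversely, every path from $s$ represents a walk from a remaining center.
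\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemma~\ref{lem:inv}, $v\in V_i$ exactly when $\pi(i)$ is strictly closer to $v$ than all earlier centers, and in that case $\tilde\rho(\pi(i),v)$ can be read from $\delta(v)$. As in~\cite{Cohen,MS}, this has probability at most $1/i$. We keep the vertices in lists according to $\delta \bmod (n+1)$, so iteration $i$ costs $O(\sum_{v\in V_i}\deg v)$. The expected total is $O(m\log n)$.

At the end, $P(v)$ is the least $i$ with $\tilde\rho(\pi(i),v)\le R+\eta$. If this distance is at most $R$ for every $v$, then by~\eqref{eq:round} $P$ is the output of Algorithm~\ref{alg:ckr}. Otherwise we compute that output, for the same $\pi$ and $R$, by $n$ runs of Dijkstra's algorithm. This happens only if one of the $n^2$ values of $\tilde\rho$ lies in $(R,R+\eta]$, which has probability at most $4/n^2$. Its expected cost is therefore $o(m)$.
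\end{proof}

The next proposition shows that an exact sampler running in $o(m\log n)$ time, even just for $m=O(n)$, would compute distances from $k$ arbitrary sources in $o(kM)$ time. We know of no such algorithm in this range of parameters.

\begin{proposition}\label{prop:hard}
Let $H$ be a connected graph with $N$ vertices, $M$ edges, positive integer weights, and diameter less than an integer $W$, where $NW\le M^{0.9}$. Let $s_1,\dots,s_k$ be distinct vertices, $k=\lfloor0.02\log_2M\rfloor$. In $O(M)$ time, plus one CKR sample on a graph with $\Theta(M)$ vertices and edges, one can output $k$ vectors such that, for each $i$, the $i$-th vector equals $d_H(s_i,\cdot)$ with probability at least $0.9$.
\end{proposition}
\begin{proof}
Let $\Delta=16kW$. Attach to each vertex of $H$ a \emph{tail}, a path of $\Delta$ unit edges. Let $n_0=\max\{N(\Delta+1),\lceil M/11^k\rceil\}$, and attach to $s_i$ a set $A_i$ of $11^in_0$ leaves, by edges of weight $2iW$. The graph has $\Theta(M)$ vertices and edges.

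The $R$-ball around a vertex of $A_i$ covers the tail of $v$ down to depth
\[
e_i(v)=\lfloor R\rfloor-2iW-d_H(s_i,v)\in(0,\Delta).
\]
This is strictly decreasing in $i$, and as a function of $v$ it is maximized only at $s_i$. With probability at least $10/11$, the first center outside $\bigcup_{j>i}A_j$ lies in $A_i$. Its block then ends at depth $e_i(v)$ on the tail of each $v$, and each block preceding it on the tails ends at the depths $e_j(\cdot)$ for some $j>i$. It is therefore the first block along the tail of $s_i$ whose deepest tail vertex lies on that tail. We find it by this rule and output $e_i(s_i)-e_i(v)=d_H(s_i,v)$ for all $v$. This takes $O(N\Delta)$ time for each $i$.
\end{proof}

\section{Faster padded partitions}\label{sec:padded}

We first estimate the local growth around every vertex. We then apply one round of random shifts, with truncated exponential distributions whose rates are these estimates. Rates depending on local growth are used in~\cite{ABN}, and truncated shifts in~\cite{Filtser}. The main new point is the speed of the estimation.

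Let $u=\Delta/(303r)$. Give an edge length $0$ if $\omega(e)<u$, and otherwise the largest power of two not exceeding $\omega(e)/u$. Delete the edges longer than $r$. In this section $d$ denotes the resulting, possibly infinite, distance, and $B'$ its balls. Then
\begin{equation}\label{eq:convert}
\rho\le u(2d+r),\qquad B(x,t)\subseteq B'(x,t/u)\quad\text{for }t\le ur.
\end{equation}
Given labels $a:X\to\{0,\dots,L\}$, write $M_h(x)=\max\{a(y):y\in B'(x,h)\}$. For random geometric labels, $M_h(x)$ estimates $\log_2|B'(x,h)|$. The next lemma approximates it with an error that is itself bounded by the local growth.

\begin{lemma}\label{lem:max}
Let $h\in\{r,16r\}$. In $O(m\log\log\log n)$ time one can compute, for every $x$, a vertex $c(x)$ and an integer $w(x)\ge1$ such that
\begin{gather*}
d(x,c(x))\le6h,\qquad a(c(x))\ge M_h(x)-w(x),\\
w(x)\le1+2\bigl(M_{9h}(x)-M_h(x)\bigr).
\end{gather*}
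\end{lemma}
\begin{proof}
\emph{A test.} Let $U\subseteq X$, and let $w\le2L$ be a power of two. Run Dijkstra's algorithm in the subgraph induced on $U$, with every vertex $v$ a source of initial key $(L-a(v))h/w$. Each extracted vertex has a \emph{root}, the source its key came from, and a \emph{depth}, the length of the path used. A vertex of depth more than $5h$ is put in a set $F$ and is not scanned. Thus all depths are at most $6h$. Next compute the distance $f$ to $F$ in the induced subgraph. By (S2) the test takes linear time, provided $U$ is sorted by label.

Along an edge leaving a vertex outside $F$, the final key increases by at most the length of the edge. So if a walk in $U$ of length $l$ from $s$ to $v$ avoids $F$, except possibly at its end, then
\begin{equation}\label{eq:walk}
a(\operatorname{root}(v))\ \ge\ a(s)+(\operatorname{depth}(v)-l)\,w/h .
\end{equation}
Suppose $B'(x,h)\subseteq U$, and let $s\in B'(x,h)$ have label $M_h(x)$.
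\begin{itemize}
\item[(a)] If $f(x)>h$, then a shortest path from $s$ to $x$ avoids $F$, so $a(\operatorname{root}(x))\ge M_h(x)-w$.
\item[(b)] If $f(x)\le3h$, follow shortest paths from $s$ to $x$ and then to $F$, and stop at the first vertex $v\in F$. The walk has length at most $4h$, and $v$ has depth more than $5h$. Also $d(x,\operatorname{root}(v))\le3h+6h$. By~\eqref{eq:walk}, $M_{9h}(x)>M_h(x)+w$.
\end{itemize}

\emph{The search.} We perform a binary search on $\log_2w$, simultaneously for all vertices. A subproblem $(U,Q,i,j)$, with $i<j$, satisfies three conditions for each $x\in Q$:
\begin{itemize}
\item $B'(x,h)\subseteq U$;
\item the current $c(x)$ satisfies the first two claims of the lemma with $w(x)=2^j$;
\item either $i=-1$, or $M_{9h}(x)-M_h(x)>2^i$.
\end{itemize}
We start with $(X,X,-1,\lceil\log_2L\rceil)$ and $c(x)=x$. If $j=i+1$, the third claim of the lemma holds on $Q$, and we stop.

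Otherwise run the test with $w=2^k$, $k=\lfloor(i+j)/2\rfloor$. For $x\in Q$ with $f(x)>h$, set $c(x)=\operatorname{root}(x)$ and $w(x)=2^k$. If $h<f(x)\le3h$, then both (a) and (b) apply, and $x$ is finished. Recurse on
\[
\bigl(\{f\le2h\},\,Q\cap\{f\le h\},\,k,\,j\bigr)\quad\text{and}\quad
\bigl(\{f>2h\},\,Q\cap\{f>3h\},\,i,\,k\bigr).
\]
These are valid subproblems, by (a), (b), and the fact that $|f(y)-f(x)|\le h$ for $y\in B'(x,h)$. Their vertex sets are disjoint and inherit the sorted order. Hence each level of the recursion costs $O(m)$, and there are $O(\log\log L)$ levels.
\end{proof}

Fix $x$ for the analysis, and let $\gamma=\ln\bigl(|B'(x,151r)|/|B'(x,r/2)|\bigr)$.

\begin{lemma}\label{lem:P0}
In $O(m\log\log\log n)$ expected time one can sample a partition $P_0$, with blocks of $d$-diameter at most $13r$, such that for every $x$ and $t\le r/16$,
\[
\Pr[B'(x,t)\subseteq P_0(x)]\ge\exp\bigl(-O(1+\gamma)\,t/r\bigr).
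\]
\end{lemma}
\begin{proof}
Let $a(v)=\min\{L,\lfloor-\log_2U_v\rfloor\}$, with $U_v$ independent and uniform in $(0,1)$. Apply Lemma~\ref{lem:max} with $h=r$ to get $c,w$, and with $h=16r$ to get $c',w'$. For each $z$ in the image of $c$, put
\[
X_z=c^{-1}(z),\qquad \widehat M(z)=a(c'(z))+w'(z),\qquad \lambda_z=4\bigl(1+\widehat M(z)-a(z)\bigr),
\]
and independently draw $\xi_z\in[0,1]$ with density proportional to $e^{-\lambda_z\xi}$. Each vertex $y$ joins the $z$ that maximizes $\xi_zr/4-d(y,X_z)$. This is one application of (S1). The maximum is nonnegative, so the winner has $d(y,X_z)\le r/4$, which gives the diameter bound.

Only members of $\mathcal C=c(B'(x,r/2))$ can win a point of $B'(x,t)$, and $\mathcal C\subseteq S:=B'(x,7r)$. Put $\Gamma=M_{151r}(x)-M_{r/2}(x)$. For $z\in\mathcal C$, Lemma~\ref{lem:max} gives
\[
a(z)\ge M_{r/2}(x)-1-2\Gamma,\qquad M_{7r}(x)\le\widehat M(z)\le M_{151r}(x)+1+2\Gamma .
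\]
In particular $\lambda_z\le20\Gamma+12$.

Condition on the labels, and let $\tau=8t/r\le1/2$. On the event that $\xi_z\le1-\tau$ for all $z\in\mathcal C$, add $\tau$ to the coordinate of the winner at $x$. This map is an injective piecewise translation, and it multiplies the density by at least $e^{-\tau(20\Gamma+12)}$. In its image the winner at $x$ leads by more than $2t$, and so it wins all of $B'(x,t)$. The conditional probability of padding is therefore at least
\[
e^{-\tau(20\Gamma+12)}\prod_{z\in\mathcal C}\frac{1-e^{-\lambda_z(1-\tau)}}{1-e^{-\lambda_z}}
\ \ge\ \exp\Bigl(-\tau\Bigl(20\Gamma+12+\sum_{z\in\mathcal C}\frac{\lambda_z}{e^{\lambda_z/2}-1}\Bigr)\Bigr),
\]
where we bounded the derivative of $s\mapsto\ln(1-e^{-\lambda s})$ on $[1/2,1]$. Since $4(1+k)/(e^{2+2k}-1)\le4^{-k}$ for integers $k\ge0$, the last sum is at most $\Xi=\sum_{z\in S}4^{a(z)-M_{7r}(x)}$.

By Jensen's inequality it remains to bound $\E\Gamma$ and $\E\Xi$. The largest label in a fixed set of size $N$ has expectation $\log_2N+O(1)$, so $\E\Gamma=O(1+\gamma)$. For $\Xi$ we may assume $|S|\ge2$. Given the largest label $M'$ on $S\setminus\{z\}$, the term of $z$ has expectation at most
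\[
\sum_{i<M'}2^{-i}4^{i-M'}+2^{-M'}\le2\cdot2^{-M'} .
\]
As $2^{-a(v)}\le2U_v+1/n$, we have $\E2^{-M'}\le3/|S|$. Hence $\E\Xi\le6$.
\end{proof}

It remains to replace $1+\gamma$ by $\gamma$. This matters when the padding inequality is multiplied over many scales, as it is in~\cite{MN}.

\begin{proof}[Proof of Theorem~\ref{thm:padded}]
Go through the vertices in an independent random order. When an unmarked vertex $z$ is reached, grow a ball of radius $8r$ around it in the subgraph of unmarked vertices, and mark this ball. \emph{Accept} $z$ if the search met no previously marked vertex within distance $8r$. By (S2) all of this takes $O(m)$ time. An accepted $z$ marks its entire ball $B'(z,8r)$, so accepted vertices are more than $8r$ apart. Choose $\theta$ uniformly in $[r,2r]$. The blocks of $P$ are the balls $B'(z,\theta)$ for accepted $z$, and the parts of the blocks of $P_0$ outside these balls. By~\eqref{eq:convert}, $P$ is $\Delta$-bounded.

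Let $t\le r/16$. The ball $B'(x,t)$ meets $B'(z,2r)$ for at most one accepted $z$, and $B'(z,\theta)$ splits it with probability at most $2t/r$. So for every order, $B'(x,t)\subseteq P(x)$ with probability at least
\[
\beta=(1-2t/r)\Pr[B'(x,t)\subseteq P_0(x)]\ge\exp\bigl(-O(1+\gamma)t/r\bigr).
\]
With probability $e^{-\gamma}$, the first vertex $z$ of $B'(x,151r)$ lies in $B'(x,r/2)$. It then precedes every other vertex within distance $16r$ of it, so it is accepted, and $B'(x,t)\subseteq B'(z,\theta)$. Thus
\[
\Pr[B'(x,t)\subseteq P(x)]\ge e^{-\gamma}+(1-e^{-\gamma})\beta\ge\beta^{1-e^{-\gamma}}\ge\exp\bigl(-O(\gamma)t/r\bigr),
\]
by the weighted AM--GM inequality and $(1+\gamma)(1-e^{-\gamma})\le2\gamma$. Finally, \eqref{eq:convert} gives $e^\gamma\le|B(x,\Delta)|/|B(x,\Delta/606)|$, and converts the last inequality into the one claimed.
\end{proof}

If the search in Lemma~\ref{lem:max} is stopped after $k$ levels, the bound on $w(x)$ grows by a factor $O(L^{2^{-k}})$, and the rest of the proof is unchanged. So for every fixed $\varepsilon>0$, \emph{linear} time suffices if the exponent in Theorem~\ref{thm:padded} is multiplied by $\log^\varepsilon n$.

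\section{Hierarchical partitions}\label{sec:hier}

Normalize the smallest weight to $1$ and round all weights up to powers of two. This changes distances by at most a factor of two, and we keep the notation $\omega,\rho,B$ for the rounded graph. Set
\[
\sigma=1+\tfrac12\ln\ln n,\qquad K=\lceil L/\sigma\rceil,\qquad T=2^K .
\]
We will use that $T$ exceeds every fixed power of $\log n$, and that $\sigma e^\sigma=o(K)$.

We divide the scales into windows. Window $k\ge0$ consists of the scales $2^i\in[A,AT)$, where $A=T^k$. As in~\cite{MS}, we discard the edges that are irrelevant to these scales. Contract the edges of weight less than $u_k=A/(rT^2)$, and call the resulting vertex sets \emph{classes}. Then delete the edges of weight more than $AT$, the loops, and the isolated classes. Call the remaining multigraph $G_k$ and its distance $d$. We identify a vertex of $G$ with its class. Then
\begin{equation}\label{eq:quot}
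\rho\le d+A/T^2,\qquad d(x,y)\le\rho(x,y)\ \text{ whenever }\rho(x,y)\le AT .
\end{equation}
In units of $u_k$, the lengths in $G_k$ are powers of two bounded by $n^{O(1)}$. Each edge of $G$ appears in $O(\sigma)$ of the graphs $G_k$.

Given one partition for each scale of the window, the \emph{string} of a vertex lists the names of its $K$ blocks. We cannot afford to write a string for each vertex in each window. Instead we output a table of distinct strings, and a pointer into the table for each vertex. A constant string is stored in $O(1)$ space. This section proves the following.

\begin{lemma}\label{lem:window}
Given the nonempty graphs $G_k$, in total expected time $O(mK)$ one can sample, for each of them, partitions $P_i$ $(A\le2^i<AT)$ of $G_k$ with the following properties. The blocks of $P_i$ have $d$-diameter at most $5\cdot2^i$. For every edge $xy$ of $G$ that appears in $G_k$,
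\[
\sum_i2^i\Pr[P_i(x)\ne P_i(y)]=O\bigl(\omega(xy)\bigr)\Bigl(K+\ln\frac{|B(x,AT^2)|}{|B(x,A/T)|}\Bigr).
\]
\end{lemma}

The plan is to coarsen $G_k$ at a random scale well below the window, and to run the $K$ shortest-path computations on the coarse graph. Contracting clusters would stretch edges by about $\log\log n$ in expectation. We avoid this loss by attaching each vertex to about $\sqrt{\log n}$ cluster centers and interpolating between them.

We twice use the fact that the distance to the center of a random-shift cluster is small on average over scales. This phenomenon is due to~\cite{HW,CD,KPR}; here we express it through a Lipschitz potential. The sets of near-winners below are as in~\cite{EN}, and they are computed like the clusters of~\cite{TZ}.

\subsection*{The coarse graph}

Choose $D$ uniformly among the $K$ powers of two in $[A/T^2,A/T)$. Give each vertex $v$ of $G_k$ an independent shift $Z_v$, and let
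\[
\psi_t(x)=\max_v\bigl(tZ_v-d(x,v)\bigr)\in[0,t\Lambda].
\]
This is a $1$-Lipschitz function of $x$. Let $c(x)$ be the maximizer for $t=D$. The values of $c$ are called \emph{hubs}. By the triangle inequality, $c(p)=p$ for each hub $p$. Define
\begin{gather*}
s(x,p)=\frac{\psi_D(x)-DZ_p+d(x,p)}{\sigma D}\ge0,\qquad N(x)=\{\text{hubs }p:\ s(x,p)\le1\},\\
q(x)=\psi_{2D}(x)-2\psi_D(x)+2\sigma D .
\end{gather*}
Then $s(x,c(x))=0$, and $q$ is $3$-Lipschitz. From $\psi_{2D}(x)\ge2(DZ_p-d(x,p))+d(x,p)$ we get
\begin{equation}\label{eq:q}
d(x,p)\le q(x)\ \text{ for }p\in N(x),\qquad 2\sigma D\le q(x)\le q^*:=4\Lambda D\le A/6 .
\end{equation}
Let $\bar\psi_t=\E\psi_t(x)/t\in[0,\Lambda]$. Given $D$, the expectation of $q(x)/D$ is $2\sigma+2(\bar\psi_{2D}-\bar\psi_D)$. The average over $D$ telescopes, so
\begin{equation}\label{eq:Eq}
\E\,\frac{q(x)}{\sigma D}\le2+\frac{2\Lambda}{\sigma K}=O(1).
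\end{equation}

The graph $H$ has the hubs as its vertices, and two types of edges:
\begin{enumerate}
\item for each edge $xy$ that is \emph{cut}, meaning $c(x)\ne c(y)$, an edge $c(x)c(y)$ of length $d(c(x),x)+\omega(xy)+d(y,c(y))$;
\item for each $x$ and $p\in N(x)\setminus\{c(x)\}$, an edge $c(x)p$ of length $d(c(x),x)+d(x,p)\le2q(x)$.
\end{enumerate}
Among parallel edges we keep the shortest. Clearly $d_H\ge d$.

\begin{lemma}\label{lem:size}
Summed over all windows, $\E|E(H)|=O(m)$. The sets $N(x)$ and the graphs $H$ are built in total expected time $O(\sigma e^\sigma m)$.
\end{lemma}
\begin{proof}
If $y$ is on a shortest path from $p$ to $x$, then $s(y,p)\le s(x,p)$, since $\psi_D$ is $1$-Lipschitz. We compute $\psi_D$ and $\psi_{2D}$ by (S1). We then search from each hub $p$ by (S2), scanning only the vertices with $s(\cdot,p)\le1$. This costs $O(\sum_x|N(x)|\deg x)$, and $\E|N(x)|^2\le4e^{2\sigma}$ by Lemma~\ref{lem:shift}. Parallel edges are removed by hashing. The time bound follows.

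Fix an edge $xy$ of weight $\ell$. It is cut only if the two best values at $x$ differ by at most $2\ell$. Given $D$, this has probability at most $p_D=\min\{1,4\ell/D\}$. Each value of $D$ belongs to one window, where it is chosen with probability $1/K$, and the edge is present only if $D\ge\ell/T^3$. So its expected contribution to the first type is at most $K^{-1}\sum_{D\ge\ell/T^3}p_D=O(1)$.

For an edge $c(x)p$ of the second type, follow a shortest path from $p$ to $x$ up to its first vertex $y$ with $c(y)=c(x)$. Then $p\in N(y)$, and the path enters $y$ by a cut edge of weight at most $q^*$. So it suffices to charge $|N(y)|$ to each endpoint $y$ of each cut edge of weight at most $4\Lambda D$. By Cauchy--Schwarz, the expected total charge to an edge of weight $\ell$ is at most
\[
\frac{4e^\sigma}{K}\sum_{D\ge\ell/(4\Lambda)}\sqrt{p_D}=O\Bigl(\frac{e^\sigma\log\Lambda}{K}\Bigr)=O(1).\qedhere
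\]
\end{proof}

A component of $G_k$ with only one hub has diameter at most $2q^*\le A$. We make it a block of every $P_i$ and disregard it from now on. Thus $H$ has no isolated vertices, and its components correspond to those of $G_k$.

We extend $d_H$ in its first argument by a formula of McShane type. For a vertex $x$ and a hub $z$ in the same component, let
\[
\hat d(x,z)=\min_{p\in N(x)}\bigl(4q(x)s(x,p)+d_H(p,z)\bigr).
\]
Taking $p=c(x)$, and using the edges of the second type, we get
\begin{equation}\label{eq:hat}
d_H(c(x),z)-2q(x)\le\hat d(x,z)\le d_H(c(x),z).
\end{equation}

\begin{lemma}\label{lem:lip}
For an edge $xy$ of weight $\ell$, let $\hat\ell=28\,\ell q(x)/(\sigma D)$. Then $|\hat d(x,z)-\hat d(y,z)|\le\hat\ell$ for every hub $z$ in its component. Moreover, $\hat\ell\le112\Lambda\ell$ and $\E\hat\ell=O(\ell)$.
\end{lemma}
\begin{proof}
The last two claims follow from~\eqref{eq:q} and~\eqref{eq:Eq}. Put $\varepsilon=2\ell/(\sigma D)$ and $\bar q=\max\{q(x),q(y)\}\le q(x)+3\ell$. Then $|s(x,p)-s(y,p)|\le\varepsilon$ and $\ell\le\varepsilon q(x)/4$. We must bound the difference by $14\varepsilon q(x)$.

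If $\varepsilon\ge1$, then by~\eqref{eq:hat} and the edges of the first type, the difference is at most
\[
d_H(c(x),c(y))+2\bar q\le4\bar q+\ell\le8\varepsilon q(x).
\]

If $\varepsilon<1$, then $\bar q\le2q(x)$, and by symmetry it suffices to show that $\hat d(y,z)\le\hat d(x,z)+7\varepsilon\bar q$. Let $p$ attain the minimum for $x$. If $p\in N(y)$, then using $p$ for $y$ increases the value by at most $4(3\ell+\varepsilon\bar q)\le7\varepsilon\bar q$. Otherwise $s(x,p)>1-\varepsilon$. Also $s(x,c(y))\le\varepsilon$, so both $p$ and $c(y)$ are in $N(x)$, and $d_H(c(y),p)\le4q(x)$. Therefore
\[
\hat d(y,z)\le d_H(c(y),z)\le4q(x)+d_H(p,z)\le\hat d(x,z)+4\varepsilon q(x).\qedhere
\]
\end{proof}

\subsection*{The partitions}

Let $j_0=kK-\lceil\log_2(2\Lambda)\rceil$ and $J=\{j_0,\dots,(k+1)K-1\}$, so that $|J|\le2K$. For each $j\in J$, give every \emph{original} vertex $v\in X$ a fresh independent shift $Z^j_v$. With $v$ ranging over the original vertices in the component of $x$, define
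\[
\phi^j_t(x)=\max_v\bigl(tZ^j_v-\hat d(x,c(v))\bigr)\in[0,t\Lambda],\qquad R_j(x)=\phi^j_{2^{j+1}}(x)-2\phi^j_{2^j}(x).
\]
Let $z_j(x)=c(v)$, where $v$ is the maximizer for $t=2^j$. As in~\eqref{eq:q},
\[
\hat d(x,z_j(x))\le R_j(x)\le2^{j+1}\Lambda .
\]
Choose $\theta$ uniformly in $[1,2]$. For each scale $2^i$ of the window, let
\[
j_i(x)=\max\{j\in J:\ j\le i,\ R_j(x)\le\theta2^i\}.
\]
This is well defined because $R_{j_0}(x)\le A$. The block of $x$ in $P_i$ is named by the pair $(j,z_j(x))$, where $j=j_i(x)$.

\begin{proof}[Proof of Lemma~\ref{lem:window}]
\emph{Diameter.} By~\eqref{eq:q} and~\eqref{eq:hat}, $d(x,z)\le\hat d(x,z)+3q^*$ for each hub $z$. So every vertex of a block of $P_i$ named $(j,z)$ is within distance $2^{i+1}+A/2$ of $z$.

\medskip
\emph{Separation.} Condition on the coarsening, which fixes $\hat d$ and $\hat\ell$. There are two ways in which $P_i$ can separate $x$ from $y$.

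The first is that $j_i(x)\ne j_i(y)$. Then for some $j$ the number $\theta2^i$ lies between $R_j(x)$ and $R_j(y)$. By Lemma~\ref{lem:lip} these differ by at most $3\hat\ell$. For any fixed interval $I$ we have $\sum_i2^i\Pr[\theta2^i\in I]\le|I|$. So this case contributes at most $3|J|\hat\ell$ to the sum in the lemma.

The second is that $z_j(x)\ne z_j(y)$ for $j=j_i(x)$. For fixed $j$, Lemmas~\ref{lem:shift} and~\ref{lem:lip} give $\Pr[z_j(x)\ne z_j(y)]\le4\hat\ell/2^j$. If $j_i(x)=j$, then either $i=j$ or $R_{j+1}(x)>2^i$. Hence
\[
\sum_{i:\ j_i(x)=j}2^i\le2^j+2R_{j+1}(x),
\]
where the last term is omitted for $j=\max J$. The right side is independent of the shifts $Z^j$. So this case contributes at most $4\hat\ell\,\bigl(|J|+4\sum_{j\in J}\E R_j(x)/2^j\bigr)$.

The quantity $\bar\phi_t=\E\phi^j_t(x)/t$ does not depend on $j$. Therefore
\[
\sum_{j\in J}\E R_j(x)/2^j=2\bigl(\bar\phi_{AT}-\bar\phi_{2^{j_0}}\bigr).
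\]
The maximizer $v$ for $t=AT$ has $\hat d(x,c(v))\le\Lambda AT$, so $\rho(x,v)\le\Lambda AT+4q^*+A\le AT^2$. By Lemma~\ref{lem:shift},
\[
\bar\phi_{AT}\le\ln|B(x,AT^2)|+O(1).
\]
For $v\in B(x,A/T)$ we have $\hat d(v,c(v))=0$. Summing Lemma~\ref{lem:lip} along a shortest path gives $\hat d(x,c(v))\le112\Lambda A/T\le2^{j_0}$. Hence
\[
\bar\phi_{2^{j_0}}\ge\ln|B(x,A/T)|-O(1).
\]
Both bounds hold for every outcome of the coarsening. Averaging over it, and using $\E\hat\ell=O(\omega(xy))$, proves the inequality of the lemma.

\medskip
\emph{Running time.} For a hub $p$, define $\chi^j_t(p)$, $z^H_j(p)$, $R^H_j(p)$ and the \emph{$H$-string} of $p$ in the same way as $\phi^j_t$, $z_j$, $R_j$ and the string, with $d_H(p,\cdot)$ in place of $\hat d(x,\cdot)$. Only the largest $Z^j_v$ over $c^{-1}(z)$ matters for each hub $z$. Knowing the number of original vertices in $c^{-1}(z)$, we sample this maximum in constant time by inverting its distribution function. Two applications of (S1) to $H$ for each $j$ then give all these values. The string follows from them in $O(K)$ time, because $j_i$ is monotone in $i$. The expected cost is $O(K|E(H)|)$.

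Exchanging two maxima gives
\[
\phi^j_t(x)=\max_{p\in N(x)}\bigl(\chi^j_t(p)-4q(x)s(x,p)\bigr),
\]
and $z_j(x)=z^H_j(p)$ for a maximizing $p$ at $t=2^j$. So the string of any vertex $x$ can be computed in $O(K|N(x)|)$ time. This is rarely necessary. Call $x$ \emph{regular} if
\begin{itemize}
\item all $p\in N(x)$ have the same sequence $(z^H_j(p))_{j\in J}$, and
\item no $R^H_j(c(x))$ is within $4q^*$ of any of the thresholds $\theta2^i$.
\end{itemize}
By~\eqref{eq:hat}, $0\le\phi^j_t(x)-\chi^j_t(c(x))\le2q^*$, and so $|R_j(x)-R^H_j(c(x))|\le4q^*$. The string of a regular vertex is therefore the $H$-string of $c(x)$, and we just store a pointer. In $O(K)$ time per hub we give equal sequences equal identifiers and check the second condition. Regularity of $x$ is then tested in $O(|N(x)|)$ time.

Every $p\in N(x)$ has $d_H(p,c(x))\le2q^*$. So the first condition fails at $j$ only if the two best values at $c(x)$ are within $4q^*$. Given the coarsening, $x$ is thus irregular with probability at most
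\[
\sum_{j\in J}\frac{8q^*}{2^j}+|J|\sum_{i\ge kK}\frac{8q^*}{2^i}=O(\Lambda^2/T)\le1/K .
\]
Hence the expected time spent on $x$ is $O(|N(x)|)$. Equal strings are merged, using a trie with hashing, in time proportional to their total length. By Lemma~\ref{lem:size}, the expected total over all windows is $O(mK+\sigma e^\sigma m)=O(mK)$.
\end{proof}

\section{Application to tree embeddings}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Sort the exponents of the weights in $O(m\log\log m)$ time~\cite{Han}. One union--find sweep then builds the nonempty graphs $G_k$, the sizes of the classes, and the forest of their mergers. It makes $O(\sigma m)$ operations and takes $o(mK)$ time.

Apply Lemma~\ref{lem:window}. Extend each $P_i$ to $X$ by making every class that is not a vertex of $G_k$ a block by itself, and let $P_{-1}$ be the partition into singletons. By~\eqref{eq:quot}, the blocks of $P_i$ have $\rho$-diameter at most $6\cdot2^i$. For large $i$ there is only one block. For $x\ne y$ define
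\[
\nu(x,y)=12\cdot2^{\max\{i:\ P_i(x)\ne P_i(y)\}} .
\]
This is an ultrametric. It dominates $\rho$, since $x$ and $y$ share a block at the next scale.

Let $xy$ be an edge. We have $\E\nu(x,y)\le12\sum_i2^i\Pr[P_i(x)\ne P_i(y)]$. The windows in which the edge is too heavy to appear contribute a geometric sum that is $O(\omega(xy))$. Those in which $x$ and $y$ share a class contribute nothing. The remaining $O(\sigma)$ windows contribute
\[
O\bigl(\omega(xy)\bigr)\Bigl(\sigma K+\sum_k\ln\frac{|B(x,T^{k+2})|}{|B(x,T^{k-1})|}\Bigr)=O\bigl(\omega(xy)\log n\bigr),
\]
because the sum telescopes to at most $3\ln n$. The triangle inequality along shortest paths extends this bound to all pairs.

We build the tree of $\nu$ from the top down. On reaching window $k$, its current leaves are the blocks of the common refinement of all the higher partitions. Each block is a union of classes of window $k$, and only blocks with at least two classes need attention. A class in such a block is a vertex of $G_k$ if it is a proper part of a class of window $k+1$, and a vertex of $G_{k+1}$ otherwise. So we visit only the windows in which one of these two graphs is nonempty. Grouping the classes of all such blocks by their string pointers takes $O(\sigma m)$ expected time in total.

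A block in which only one string occurs is left unchanged. If $b\ge2$ distinct strings occur, we replace its leaf by their compressed trie, read from the largest scale down, in $O(bK)$ time. A branching at scale $2^i$ is labeled $12\cdot2^i$. The number of leaves grows by $b-1$, so these steps cost $O(nK)$ altogether. Finally we split the remaining blocks into singletons. The total expected time is $O(mK)=O(m\log n/\log\log n)$.
\end{proof}

\end{document}
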